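\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\as}{\sqrt{\alpha}}
\newcommand{\half}{\tfrac12}
\newcommand{\Ht}{\widetilde H}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Renormalized Binding Energy Formula in
Non-Relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hainzl and Seiringer computed the binding energy of a hydrogen-like atom in
the Pauli-Fierz model with spin to first order in the coupling constant
$\alpha$. They showed that the result, written in terms of the physical mass,
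converges when the ultraviolet cut-off is removed. We give a short,
self-contained proof of their theorem, for every nuclear charge and with the
same error $O(\alpha^{3/2})$ at fixed cut-off. The dispersion relation, the
self-energy and the ground state energy of the atom all follow from one form
bound on the interaction, whose main step consists of two applications of
Schwarz' inequality. Neither the existence of a ground state nor a bound on
the photon number is needed.
\end{abstract}

\section{Introduction}

The radiation field changes the energy of an electron whether the electron is
bound or free. Bethe's account of the Lamb shift \cite{Be} rests on comparing
the two effects: the one on the free electron is already contained in the
measured mass, and only the remainder can be seen in the spectrum of the atom.
In the dipole approximation used by Bethe, this remainder still grows
logarithmically with the ultraviolet cut-off.

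The Pauli-Fierz model allows this comparison to be made rigorously and without
the dipole approximation. Its ground state was constructed by Bach, Fr\"ohlich
and Sigal \cite{BFS} at small coupling, and by Griesemer, Lieb and Loss
\cite{GLL} in general. Hainzl \cite{H} found the self-energy to first order in
the coupling constant $\alpha$. Hainzl and Seiringer \cite{HS} then did the
same for the dispersion relation and the binding energy. Their main result
\cite[Thm.~4]{HS} says that the divergences of these two quantities cancel,
and gives a formula without cut-off for the shift of the binding energy.

Later work has gone in other directions. The binding energy with a Coulomb
potential that is itself of order $\alpha$ was expanded in \cite{BCVV,BV}, by
iterated variational estimates and photon number bounds. Asymptotic expansions
of non-isolated ground state eigenvalues were developed in \cite{Ar,BHL} and
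applied to spin-boson models. For the effective mass see
\cite{BCFS,Ch,HSp}.

Our aim is a simple proof of the theorem of Hainzl and Seiringer. The regime is
theirs: the strength of the Coulomb potential is fixed and arbitrary, the
expansion in $\alpha$ is made at fixed cut-off $\Lambda$, and
$\Lambda\to\infty$ is then taken in the first order coefficient. As in
\cite{HS}, nothing is claimed about $\Lambda\to\infty$ at fixed $\alpha$. For
the spinless model, a recent preprint \cite{Fu} finds an obstruction to mass
renormalization in that limit.

The difficulty lies in the lower bounds on the energies. Up to a constant, the
Hamiltonian has the form $K+\as W+\alpha A^2$, with $K\geq0$ and $W$ linear in
the field. Formal perturbation theory predicts that $W$ lowers the energy by
$\alpha\tau$, with an explicit number $\tau$, but $K$ has no spectral gap. We
show that in every normalized state
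\begin{equation}\label{key}
|\av W|\leq 2\sqrt{\tau\av K}+C\av K .
\end{equation}
With an unspecified constant in place of $\tau$, this is a routine estimate.
With $\tau$ itself, it reduces the lower bound to minimizing a quadratic
polynomial in $\av K^{1/2}$. To prove it, we share the energy of the electron
among the photons in proportion to their energies. A photon that carries most
of the field energy receives nearly all of it, and this produces the energy
denominator of perturbation theory. The softer photons have so little phase
space that they contribute only to the term $C\av K$.

The inequality (\ref{key}) replaces three separate arguments: those in
\cite{HS} for the dispersion relation and for the atom, and that in \cite{H}
for the self-energy. It makes unnecessary their a priori estimates on
approximate ground states, their analysis of diagonal and exchange terms in
the $n$-photon sectors, and the existence theorem and photon number bound
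taken from \cite{GLL}. Apart from textbook facts about the hydrogen atom, we
use no earlier result.

Several ingredients are not new. The use of Schwarz' inequality to produce the
second order term and the one-photon trial state come from \cite{H,HS}. The
infrared cut-off in that state is of the kind used in \cite{BV}. The inequality
(\ref{share}) is a form of the pull-through identity behind the standard bounds
on annihilation operators (see, e.g., \cite{BFS2}), and subtracting a multiple
of the total momentum is a familiar device. The algebra in
Sections~\ref{dispsect}--\ref{rensect} is a condensed version of that in
\cite{HS}. Our contribution is (\ref{key}) and its proof.

Section~\ref{setsect} fixes the notation, and Section~\ref{gssect} contains all
the estimates involving the quantized field. The dispersion relation and the
binding energy are read off in Sections~\ref{dispsect} and~\ref{bindsect}. The
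cut-off is removed in Section~\ref{rensect}, which ends with the main result,
Theorem~\ref{main}.

\section{Setting and Notation}\label{setsect}

Let $\F$ be the symmetric Fock space over $L^2(\R^3;\C^2)$, with vacuum
$|0\rangle$. In units with $\hbar=c=1$, the Hamiltonian on
$\Hs=L^2(\R^3;\C^2)\otimes\F$ is
\begin{equation}\label{ham}
H=\frac1{2m_0}\Big[\big(p+\as A(x)\big)^2+\as\,\sigma\cdot B(x)\Big]+V(x)+H_f .
\end{equation}
Here $m_0>0$ is the bare mass, $p=-i\nabla_x$, and $\sigma$ is the vector of
Pauli matrices. We write $H_f=d\Gamma(|k|)$ and $P_f=d\Gamma(k)$ for the energy
and the momentum of the field. The potential is either $V=0$ or
$V(x)=-\beta Z/|x|$, with $\beta Z>0$ independent of $\alpha$.

We suppress the polarization index $\lambda$ and abbreviate
$\int dk=\sum_{\lambda=1,2}\int_{|k|\leq\Lambda}d^3k$. Let $\varepsilon_1(k)$
and $\varepsilon_2(k)$ be real, orthonormal and perpendicular to $k$, and put
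\begin{equation}
G(k)=\frac{\varepsilon_\lambda(k)}{2\pi|k|^{1/2}},\qquad J(k)=-ik\wedge G(k).
\end{equation}
With the usual creation and annihilation operators $a^*(k)$ and $a(k)$, the
fields are $A=D+D^*$ and $B=E+E^*$, where
\begin{equation}
D^*=\int G(k)e^{-ik\cdot x}a^*(k)\,dk,\qquad
E^*=\int J(k)e^{-ik\cdot x}a^*(k)\,dk .
\end{equation}
For $V=0$ the total momentum $p+P_f$ is conserved, and $H$ is the direct
integral of the operators
\begin{equation}
H_P=\frac1{2m_0}\Big[\big(P-P_f+\as A(0)\big)^2+\as\,\sigma\cdot B(0)\Big]+H_f
\end{equation}
on $\C^2\otimes\F$. We regard $H$ and $H_P$ as quadratic forms on the form
domains of the corresponding operators at $\alpha=0$, of which they are small
form perturbations for small $\alpha$. The bottom of the spectrum is denoted by
$\E_P$ for $H_P$, by $\E(0)$ for $H$ with $V=0$, and by $\E(V)$ for $H$ with the
Coulomb potential.

A dilation of $x$ and $k$ turns $H$ into $2m_0$ times the Hamiltonian with mass
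$\half$, cut-off $\Lambda/2m_0$, and the same $\alpha$ and $\beta Z$. Momenta
are multiplied by $2m_0$. {\it We therefore take $m_0=\half$ unless the mass is
displayed.} The operator $|p|^2-\beta Z/|x|$ then has the simple, isolated lowest
eigenvalue $e_0=-\frac14(\beta Z)^2$. Its normalized eigenfunction $\phi_0$ is
proportional to $e^{-\beta Z|x|/2}$, lies in $H^2(\R^3)$, and satisfies
$\|p\phi_0\|^2=|e_0|$.

The letter $C$ denotes constants independent of $\alpha$ and of the state, and
$\alpha$ is assumed small. All constants, including those in $O(\cdot)$, are
uniform for $\Lambda$ in compact subsets of $(0,\infty)$ and $P$ in compact
subsets of $\{|P|<\half\}$.

\section{Ground State Energies}\label{gssect}

We treat two cases together:
\begin{itemize}
\item[(F)] the free electron, with $V=0$ and $|P|<\half$, and with $e_0$
replaced by $0$;
\item[(A)] the atom, with $V=-\beta Z/|x|$ and $P=0$.
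\end{itemize}
In both cases we define
\begin{equation}
h=|p-P|^2+V-e_0,\qquad \omega(k)=|k|-2P\cdot k,\qquad K=h+d\Gamma(\omega).
\end{equation}
Then $h\geq0$, $|p|^2\leq C(1+h)$ and $\omega(k)\geq(1-2|P|)|k|$. In particular,
$H_f\leq CK$. Expanding the square in (\ref{ham}) gives
\begin{equation}\label{split}
\Ht:=H-2P\cdot(p+P_f)+|P|^2-e_0=K+\as\,W+\alpha A^2 ,
\end{equation}
with $W=2p\cdot A+\sigma\cdot B$. Since $k\cdot G(k)=0$, we have
\begin{equation}\label{defF}
\begin{gathered}
\langle\Psi|W|\Psi\rangle=2\,{\rm Re}\int\langle a(k)\Psi|F(k)\Psi\rangle\,dk,\\
F(k)=e^{-ik\cdot x}\big(2G(k)\cdot p+\sigma\cdot J(k)\big).
\end{gathered}
\end{equation}
The operators $F(k)$ act on the electron alone, and for $|k|\leq\Lambda$
\begin{equation}\label{Fbound}
F(k)^*F(k)\leq C|k|^{-1}(1+h).
\end{equation}
The second order term is described by the electron operator
\begin{equation}\label{defM}
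M=\int F(k)^*\frac1{h+\omega(k)}F(k)\,dk,\qquad 0\leq M\leq C(1+h).
\end{equation}
To evaluate it, we use
\[
\B_k:=e^{ik\cdot x}\big(h+\omega(k)\big)e^{-ik\cdot x}
=|p-P-k|^2+V-e_0+\omega(k).
\]
Because $J$ is purely imaginary, $(\sigma\cdot J)^*=-\sigma\cdot J$ and
$(\sigma\cdot J)^*(\sigma\cdot J)=|J|^2$. In case (F), $M$ is therefore
multiplication in momentum space by
\begin{equation}\label{tauP}
M(p)=\int\frac{4|G\cdot p|^2+|J|^2}{|p-P-k|^2+\omega(k)}\,dk,
\qquad\text{and we set }\tau_P=M(P).
\end{equation}
In case (A), let $\Pi$ be the projection onto $\phi_0\otimes\C^2$. Reflecting $x$
in the plane perpendicular to $G(k)$ leaves $\phi_0$ and $\B_k$ unchanged and
reverses the sign of $G\cdot p$. Hence
$\langle G\cdot p\,\phi_0|\B_k^{-1}|\phi_0\rangle=0$, and $\Pi M\Pi=\tau_V\Pi$ with
\begin{equation}\label{tauV}
\tau_V=\int\Big(4\langle G\cdot p\,\phi_0|\B_k^{-1}|G\cdot p\,\phi_0\rangle
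+|J|^2\langle\phi_0|\B_k^{-1}|\phi_0\rangle\Big)dk .
\end{equation}
We write $\tau$ for $\tau_P$ or $\tau_V$, according to the case, and $\tau_0$ for
$\tau_P$ at $P=0$.

\begin{thm}[{\bf Ground State Energies}]\label{gsthm}
For $m_0=\half$ and $|P|<\half$,
\begin{align*}
\E_P&=|P|^2+\alpha\big(\Lambda^2/\pi-\tau_P\big)+O(\alpha^{3/2}),\\
\E(0)&=\alpha\big(\Lambda^2/\pi-\tau_0\big)+O(\alpha^{3/2}),\\
\E(V)&=e_0+\alpha\big(\Lambda^2/\pi-\tau_V\big)+O(\alpha^{3/2}).
\end{align*}
\end{thm}

\begin{proof}
For a normalized $\Psi$ in the form domain of $K$, write
$\av X=\langle\Psi|X|\Psi\rangle$ and $\kappa=\av K$. By Schwarz' inequality and
the commutation relations,
\[
\|D\Psi\|^2\leq\av{H_f}\int\frac{|G|^2}{|k|}\,dk\leq C\kappa,\qquad
\|D^*\Psi\|^2=\|D\Psi\|^2+\frac{\Lambda^2}\pi .
\]
Expanding $\av{A^2}=\|D\Psi+D^*\Psi\|^2$, we find
\begin{equation}\label{A2}
\big|\av{A^2}-\Lambda^2/\pi\big|\leq C\big(\sqrt\kappa+\kappa\big).
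\end{equation}

\noindent{\it Upper bound.} In case (A), let
$\Phi=\phi_0\!\uparrow\otimes\,|0\rangle$, where $\uparrow$ is a unit vector in
$\C^2$. In case (F), let $\Phi=\,\uparrow\otimes\,|0\rangle$ in the fiber of total
momentum $P$. There $\Ht$ becomes $H_P-|P|^2$, and (\ref{split}) and (\ref{A2})
hold with $p=P-P_f$ and $x=0$.

In both cases $K\Phi=0$, and $W\Phi$ is a one-photon vector with
$\langle W\Phi|K^{-1}|W\Phi\rangle=\tau$. Put
\[
\eta={\bf 1}\big(H_f\geq\as\big)K^{-1}W\Phi,\qquad
\tau'=\langle\eta|K|\eta\rangle=\langle\eta|W\Phi\rangle .
\]
The wave function of $W\Phi$ has norm at most $C|k|^{-1/2}$ at photon momentum
$k$, and $H_f\leq CK$. Therefore
\[
0\leq\tau-\tau'\leq C\int_{|k|\leq\as}\frac{d^3k}{|k|^2}\leq C\as,\qquad
\|\eta\|^2\leq\frac{C\tau'}{\as}.
\]
The vector $\Phi-\as\,\eta$ thus has squared norm $1+O(\as)$. The forms $K$ and
$\as W$ take the values $\alpha\tau'$ and $-2\alpha\tau'$ on it. After
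normalizing it and using (\ref{A2}) with $\kappa\leq C\alpha$, we obtain
\begin{equation}\label{upper}
\E_P-|P|^2\ \text{ (case F)},\quad \E(V)-e_0\ \text{ (case A)}\quad\leq\quad
\alpha\big(\Lambda^2/\pi-\tau\big)+C\alpha^{3/2}.
\end{equation}

\noindent{\it Lower bound.} We now work on $\Hs$ in both cases. The inequality
(\ref{key}) is the combination of two lemmas. The first deals with the photons
and the second with the electron.

\begin{lem}\label{photon}
$\ |\av W|\leq2\sqrt{\kappa\av M}+C\kappa$.
\end{lem}

\begin{proof}
Let
\[
\theta_k=\frac{|k|}{|k|+H_f}.
\]
This operator lies between $0$ and $1$ and commutes with $h$ and $F(k)$. For any
$\Xi\in\Hs$ with $n$-photon components $\xi_n$, permutation symmetry gives
\begin{equation}\label{share}
\int\big\|\theta_k^{1/2}a(k)\Xi\big\|^2dk\leq\sum_{n\geq1}n\,
\Big\langle\xi_n\Big|\frac{|k_1|}{|k_1|+\dots+|k_n|}\Big|\xi_n\Big\rangle
\leq\|\Xi\|^2 .
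\end{equation}
We insert $1=\theta_k+(1-\theta_k)$ into the scalar product in (\ref{defF}) and
estimate the two parts separately.

Since $h$ commutes with $a(k)$, (\ref{share}) with $\Xi=h^{1/2}\Psi$ shows that
\[
\int\big\|(h+\omega(k))^{1/2}\theta_k\,a(k)\Psi\big\|^2dk
\leq\av h+\av{d\Gamma(\omega)}=\kappa .
\]
By Schwarz' inequality and the definition of $M$,
\begin{equation}\label{first}
\int\big|\langle\theta_k\,a(k)\Psi|F(k)\Psi\rangle\big|\,dk\leq\sqrt{\kappa\av M}.
\end{equation}

For the second part we use (\ref{Fbound}) and the identity
$\int_0^\infty t^2(r+t)^{-2}dr=t$, with $t=H_f$. They give
\[
\int\frac{\|F(k)(1-\theta_k)\Psi\|^2}{|k|}\,dk
\leq C\int\frac1{|k|^2}\Big\langle h+\frac{H_f^2}{(|k|+H_f)^2}\Big\rangle dk
\leq C\av{h+H_f}\leq C\kappa .
\]
As $\int|k|\,\|a(k)\Psi\|^2dk\leq\av{H_f}\leq C\kappa$, Schwarz' inequality yields
\begin{equation}\label{second}
\int\big|\langle a(k)\Psi|F(k)(1-\theta_k)\Psi\rangle\big|\,dk\leq C\kappa .
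\end{equation}
The lemma follows from (\ref{first}) and (\ref{second}).
\end{proof}

\begin{lem}\label{electron}
$\ \av M^{1/2}\leq\sqrt\tau+C\av h^{1/2}$.
\end{lem}

\begin{proof}
In case (A), the spectral gap of $h$ gives $1-\Pi\leq Ch$. With (\ref{defM}) and
$\Pi M\Pi=\tau\Pi$, we get
\[
\|M^{1/2}\Psi\|\leq\|M^{1/2}\Pi\Psi\|+\|M^{1/2}(1-\Pi)\Psi\|
\leq\sqrt\tau+C\av h^{1/2}.
\]
In case (F), put $q=p-P$, so that $h=|q|^2$. In (\ref{tauP}), first replace $p$
by $P$ in the numerator. Since the denominator is at least $\omega(k)$, this
changes the integral by at most $C(|q|+|q|^2)$. The new numerator is at most
$C/|k|$, and
\[
\frac1{|q-k|^2+\omega}-\frac1{|k|^2+\omega}\leq\frac{2|q||k|}{\omega^2}
\leq\frac{C|q|}{|k|}.
\]
Hence $M(p)\leq\tau+C(|q|+|q|^2)$. As $\tau\geq\int|J|^2(|k|^2+2|k|)^{-1}dk>0$, we
conclude that $M(p)^{1/2}\leq\sqrt\tau+C|q|$, which implies the claim.
\end{proof}

Since $\av h\leq\kappa$, the two lemmas prove (\ref{key}). Together with
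(\ref{split}) and (\ref{A2}), this gives, for every normalized $\Psi$ in the form
domain,
\begin{align}
\av{\Ht}-\alpha\Lambda^2/\pi
&\geq\big(1-C\as\big)\kappa-2\big(\sqrt{\alpha\tau}+C\alpha\big)\sqrt\kappa
\nonumber\\
&\geq-\frac{(\sqrt{\alpha\tau}+C\alpha)^2}{1-C\as}
=-\alpha\tau+O(\alpha^{3/2}).\label{lower}
\end{align}

In case (A) we have $\Ht=H-e_0$, so (\ref{upper}) and (\ref{lower}) prove the
formula for $\E(V)$. In case (F), $\Ht$ is the direct integral over $Q\in\R^3$ of
$H_Q-2P\cdot Q+|P|^2$. For a fixed vector $\psi$ in the common form domain,
$\langle\psi|H_Q|\psi\rangle$ is continuous in $Q$. Wave packets concentrating at
$Q=P$ therefore show that
\[
\inf{\rm spec}\,\Ht\leq\E_P-|P|^2 .
\]
By (\ref{upper}) and (\ref{lower}), both sides equal
$\alpha(\Lambda^2/\pi-\tau_P)+O(\alpha^{3/2})$. This proves the formula for $\E_P$,
and also the one for $\E(0)$, which is the left side at $P=0$.
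\end{proof}

\section{Dispersion Relation}\label{dispsect}

From now on we write $\nu=|k|^2+|k|$. The remaining formulas all contain the
$3\times3$ matrix
\begin{align}
w_{ij}(k)&=2\sum_{\lambda=1,2}\Big(G_iG_j+\frac{|J|^2k_ik_j}{\nu^2}\Big)\nonumber\\
&=\frac1{2\pi^2}\Big(\frac{|k|^2\delta_{ij}-k_ik_j}{|k|^3}
+\frac{2|k|\,k_ik_j}{\nu^2}\Big).\label{defw}
\end{align}
It is even in $k$ and satisfies $0\leq w(k)\leq(\pi^2|k|)^{-1}$. Its average over
the directions of $k$ is $\bar w\,\delta_{ij}$, where
\begin{equation}\label{wbar}
\bar w=\frac1{3\pi^2}\Big(\frac1{|k|}+\frac{|k|^3}{\nu^2}\Big).
\end{equation}

\begin{thm}[{\bf Dispersion Relation}]\label{dispthm}
For $m_0>0$ and $|P|<m_0$,
\begin{equation}\label{disp}
\E_P-\E_0=\frac{|P|^2}{2m_0}-\frac\alpha{m_0}\int_{|k|\leq\Lambda/2m_0}
\frac{P\cdot w(k)P}{\nu-P\cdot k/m_0}\,d^3k+O(\alpha^{3/2}).
\end{equation}
\end{thm}

\begin{proof}
Let $m_0=\half$ and $b=2P\cdot k$. The denominator in $\tau_P$ is $\nu-b$. In the
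term containing $|J|^2$, insert
\[
\frac1{\nu-b}=\frac1\nu+\frac b{\nu^2}+\frac{b^2}{\nu^2(\nu-b)} .
\]
The first summand gives $\tau_0$, and the second is odd in $k$ and integrates to
zero. Hence $\tau_P-\tau_0=2\int_{|k|\leq\Lambda}P\cdot w(k)P\,(\nu-b)^{-1}d^3k$. Now
apply Theorem~\ref{gsthm} and rescale.
\end{proof}

The integral in (\ref{disp}) equals $\half\mu(\Lambda/2m_0)|P|^2+O(|P|^4)$, where
\begin{align}
\mu(L)=2\int_{|k|\leq L}\frac{\bar w}\nu\,d^3k
&=\frac8{3\pi}\int_0^L\Big(\frac1{1+r}+\frac{r^2}{(1+r)^3}\Big)dr\nonumber\\
&=\frac{16}{3\pi}\Big[\ln(1+L)-\frac34\,\frac{L(L+\frac23)}{(1+L)^2}\Big].
\label{defmu}
\end{align}
Following \cite{HS}, we define the physical mass $m$ to first order in $\alpha$ by
equating the coefficient of $|P|^2$ in the explicit terms of (\ref{disp}) with
$1/2m$. This gives their relation
\begin{equation}\label{mass}
m=m_0\big(1+\alpha\,\mu(\Lambda/2m_0)\big).
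\end{equation}
For given $m$, $\alpha$ and $\Lambda$, it has a solution $m_0\in(0,m)$ by the
intermediate value theorem. Since $\mu(0)=0$ and $\mu'$ is bounded, any positive
solution satisfies $m-m_0=O(\alpha)$, and hence
\begin{equation}\label{bare}
m_0=m\big(1-\alpha\,\mu(\Lambda/2m)\big)+O(\alpha^2).
\end{equation}

\medskip
\noindent{\bf Remark.} Here, as in \cite{HS}, the expansion in $\alpha$ precedes
the one in $P$. Because (\ref{disp}) is uniform for small $P$, the quotient
$|P|^2/\big(2(\E_P-\E_0)\big)$ agrees with (\ref{mass}) up to $o(\alpha)$ whenever
$\alpha^{1/4}\ll|P|/m_0\ll1$. The curvature of $\E_P$ at $P=0$ for fixed $\alpha$ is
studied in \cite{BCFS,Ch} and is not used here.

\section{Binding Energy}\label{bindsect}

For the rest of the paper, $h$ and $\B_k$ are the operators of case (A). With
$b=2p\cdot k$, they are
\begin{equation}
h=|p|^2+V-e_0,\qquad \B_k=h+\nu-b\geq|k| .
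\end{equation}

\begin{thm}[{\bf Binding Energy}]\label{bindthm}
For $m_0>0$,
\begin{equation}\label{bind}
\E(0)-\E(V)=\frac{m_0}2(\beta Z)^2+4m_0\alpha\,I(\Lambda/2m_0)+O(\alpha^{3/2}),
\end{equation}
where
\begin{equation}
I(L)=\sum_{i,j=1}^3\int_{|k|\leq L}w_{ij}(k)\,
\langle p_i\phi_0|\B_k^{-1}|p_j\phi_0\rangle\,d^3k .
\end{equation}
\end{thm}

\begin{proof}
Let $m_0=\half$. From $h\phi_0=0$ we get
$\B_k^{-1}\phi_0=\nu^{-1}(\phi_0+\B_k^{-1}b\phi_0)$. Using this twice, together with
$\langle\phi_0|b|\phi_0\rangle=0$, we obtain
\[
\langle\phi_0|\B_k^{-1}|\phi_0\rangle
=\frac1\nu+\frac1{\nu^2}\langle b\phi_0|\B_k^{-1}|b\phi_0\rangle .
\]
By (\ref{tauV}) and (\ref{defw}), it follows that $\tau_V-\tau_0=2I(\Lambda)$. Now
apply Theorem~\ref{gsthm} and rescale.
\end{proof}

\section{Renormalization}\label{rensect}

Fix $m$ and $\Lambda$, and let $m_0$ solve (\ref{mass}). The error in (\ref{bind})
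is uniform for $m_0$ near $m$. The function $I$ is Lipschitz continuous, since its
integrand is bounded by a constant times $|k|^{-2}$. We may therefore replace
$m_0$ by $m$ in the second term of (\ref{bind}). In the first term we insert
(\ref{bare}) and use $\frac14(\beta Z)^2=\|p\phi_0\|^2$ and (\ref{defmu}). The
result is
\begin{equation}\label{ren}
\E(0)-\E(V)=\frac m2(\beta Z)^2+4m\alpha\,\Delta(\Lambda/2m)+O(\alpha^{3/2}),
\end{equation}
with
\begin{equation}\label{defDelta}
\Delta(L)=\sum_{i,j=1}^3\int_{|k|\leq L}w_{ij}(k)\,
\Big\langle p_i\phi_0\Big|\frac1{\B_k}-\frac1\nu\Big|p_j\phi_0\Big\rangle\,d^3k .
\end{equation}
It remains to find the limit of $\Delta(L)$ as $L\to\infty$. In doing so, $C$
depends only on $\beta Z$.

Since $w$ is even, we can replace $\B_k^{-1}$ in (\ref{defDelta}) by
\[
X_k=\half\big(\B_k^{-1}+\B_{-k}^{-1}\big),\qquad 0\leq X_k\leq|k|^{-1}.
\]
Let $R=(h+\nu)^{-1}$ and $Y=R^{1/2}bR^{1/2}$, so that
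$1\mp Y=R^{1/2}\B_{\pm k}R^{1/2}$. For $k\neq0$, the operators $\B_{\pm k}$ and
$h+\nu$ are strictly positive and have the same form domain, and hence $\|Y\|<1$.
Consequently
\[
X_k=R^{1/2}\frac1{1-Y^2}R^{1/2}=\frac1{h+\nu-bRb}.
\]
The identity $(1-Y^2)^{-1}=1+Y(1-Y^2)^{-1}Y$ now gives
\begin{equation}\label{decomp}
X_k-\frac1\nu=RbX_kbR-\Big(\frac1\nu-R\Big).
\end{equation}
The two operators on the right obey the same bound:
\begin{equation}\label{dom}
0\leq RbX_kbR\leq\frac{C|k|}{\nu^2}(1+h),\qquad
0\leq\frac1\nu-R\leq\frac{C|k|}{\nu^2}(1+h).
\end{equation}
The first follows from $X_k\leq|k|^{-1}$, $b^2\leq C|k|^2(1+h)$ and
$R\leq\nu^{-1}$. For the second, note that
$\nu^{-1}-R\leq\nu^{-2}\min(h,\nu)$, and that $\min(h,\nu)\leq2|k|(1+h)$, as one
sees by considering $|k|\leq1$ and $|k|\geq1$ separately.

We have $0\leq w(k)\leq C/|k|$, and $p_j\phi_0$ lies in the form domain of $h$. By
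(\ref{dom}), each of the two operators in (\ref{decomp}) thus contributes to
(\ref{defDelta}) an integrand bounded by $C\nu^{-2}$. Since
\[
\int_{|k|>L}\frac{d^3k}{\nu^2}=\frac{4\pi}{1+L},
\]
both contributions converge as $L\to\infty$, with error $O(1/L)$.

To state the limit, we use the functions of \cite{HS}. For $e\geq0$, let
\begin{align}
\Ss(e)&=\int_{\R^3}\bar w\,\Big(\frac1\nu-\frac1{e+\nu}\Big)d^3k\nonumber\\
&=\frac4{3\pi}\int_0^\infty\frac{e\,r^5}{(r^2+r)(e+r^2+r)}
\Big(\frac1{r^4}+\frac1{(r^2+r)^2}\Big)dr .\label{defS}
\end{align}
For an operator $t$ and a vector of operators $v$, let
\begin{equation}\label{defT}
\T_{ij}(t,v)=\int_{\R^3}w_{ij}(k)\,\Cc_k(t,v)\,d^3k,
\end{equation}
where
\[
\Cc_k(t,v)=\frac1{t+\nu}\,v\cdot k\,
\frac1{t+\nu-v\cdot k\,(t+\nu)^{-1}\,v\cdot k}\,v\cdot k\,\frac1{t+\nu}.
\]
Then $RbX_kbR=\Cc_k(h,2p)$, while $\nu^{-1}-R$ does not depend on the direction of
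$k$. By (\ref{dom}), $\Ss(h)$ and the matrix $\T(h,2p)$ are positive quadratic
forms bounded by $C(1+h)$, and
\[
\lim_{L\to\infty}\Delta(L)=-\sum_{j=1}^3\langle p_j\phi_0|\Ss(h)|p_j\phi_0\rangle
+\sum_{i,j=1}^3\langle p_i\phi_0|\T_{ij}(h,2p)|p_j\phi_0\rangle .
\]

Finally, let $h_m=\frac1{2m}|p|^2+V+\frac m2(\beta Z)^2$, and let $\phi_m$ be its
normalized ground state. A dilation takes $h_m$, $p$ and $\phi_m$ to $2mh$, $2mp$
and $\phi_0$. Setting $\Sigma_\Lambda=4m\Delta(\Lambda/2m)$ in (\ref{ren}), we arrive
at Theorem~4 of \cite{HS}, with the order of the limits made explicit.

\begin{thm}[{\bf Renormalized Binding Energy}]\label{main}
Let $m>0$ and $\beta Z>0$, and let the bare mass be given by (\ref{mass}). For every
$\Lambda>0$, as $\alpha\to0$,
\begin{equation}
\E(0)-\E(V)=\frac m2(\beta Z)^2+\alpha\,\Sigma_\Lambda+O(\alpha^{3/2}),
\end{equation}
where $\Sigma_\Lambda$ does not depend on $\alpha$. As $\Lambda\to\infty$, the
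coefficient $\Sigma_\Lambda$ converges, with error $O(1/\Lambda)$, to
\begin{multline}
\Sigma_\infty=-\frac1m\sum_{j=1}^3
\Big\langle p_j\phi_m\Big|\,\Ss\Big(\frac{h_m}{2m}\Big)\Big|p_j\phi_m\Big\rangle\\
+\frac1m\sum_{i,j=1}^3
\Big\langle p_i\phi_m\Big|\,\T_{ij}\Big(\frac{h_m}{2m},\frac pm\Big)
\Big|p_j\phi_m\Big\rangle .
\end{multline}
Here $\Ss$ and $\T$ are the positive operators defined by (\ref{defS}) and
(\ref{defT}), and both sums are finite.
\end{thm}

For the comparison of this expression with Bethe's formula at small $\beta Z$, and
for its conjectured extension to excited states, see \cite[Sects.~5 and~6]{HS}.

\end{document}
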